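\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
On every compact K\"ahler manifold we give smooth K\"ahler boundary data for the complex Homogeneous Monge-Amp\`ere Equation whose solution is completely degenerate outside a set of arbitrarily small volume. The base may be any bordered Riemann surface, and the solution may be a geodesic. Conversely, we prove that a weak geodesic of class $C^2$ with K\"ahler endpoints always has maximal rank.
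\end{abstract}

\title[Complete Degeneracy and Maximal Rank for the HMAE]{On Complete Degeneracy and Maximal Rank for the\\ Complex Homogeneous Monge-Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $B$ be a compact connected Riemann surface with non-empty smooth boundary and interior $B^\circ$. A smooth family $(\phi_\tau)_{\tau\in\partial B}$ of K\"ahler potentials determines a unique weak solution $\Phi$ of the complex Homogeneous Monge-Amp\`ere Equation (HMAE)
\begin{align}\label{eq:hmae}
\Phi(\cdot,\tau)&=\phi_\tau\quad\text{for }\tau\in\partial B,\\
\Omega:=\pi_X^*\omega+dd^c\Phi&\ge0,\nonumber\\
\Omega^{n+1}&=0.\nonumber
\end{align}
It has \emph{maximal rank} if $\omega_\tau:=\omega+dd^c\Phi(\cdot,\tau)$ is strictly positive for every $\tau$, and it is \emph{completely degenerate} on an open set if $\Omega=0$ there. When $B$ is an annulus and $\phi_\tau$ is constant on each boundary circle we call $\Phi$ a \emph{geodesic}.

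Ross and Witt Nystr\"om \cite{RW} found a solution on $\PP^1\times\overline\D$ that is completely degenerate on a non-empty open set. We show that this happens for all $X$ and $B$, and on almost the whole space.

\begin{theorem}\label{thm:large}
Let $K\subset B^\circ$ be compact, $\epsilon>0$ and $0<\alpha<1$. There are a compact set $L\subset X$ with $\int_{X\setminus L}\omega^n<\epsilon$, and a smooth family of K\"ahler potentials with $\|\phi_\tau\|_{C^{1,\alpha}(X)}<\epsilon$, such that the solution to \eqref{eq:hmae} satisfies
$$\Omega=0\quad\text{on a neighbourhood of }L\times K.$$
If $B$ is an annulus, the solution can be taken to be a geodesic.
\end{theorem}

This is sharp in three respects. The form $\omega_\tau$ cannot vanish almost everywhere, since it has bounded coefficients \cite{Chen,Blocki} and positive volume. The set $K$ cannot be replaced by $B^\circ$, since $\Phi$ is continuous and the boundary data are K\"ahler. Finally $\alpha=1$ is impossible, since geodesics with $C^2$-small endpoints have maximal rank \cite{Hu}. For many $X$ we can say exactly which sets $L$ occur.

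\begin{theorem}\label{thm:which}
Suppose that $X$ is a curve, or is homogeneous (for instance $\PP^n$ or a torus). Let $L\subset X$ and $K\subset B^\circ$ be non-empty compact sets. The following are equivalent:
\begin{enumerate}
\item Some solution to \eqref{eq:hmae} is completely degenerate near $L\times K$.
\item Some closed positive current in the class $[\omega]$ vanishes near $L$.
\end{enumerate}
If $B$ is an annulus, the solution in (1) can be taken to be a geodesic. On a curve, (2) holds for every compact $L\neq X$.
\end{theorem}

It is asked in \cite[Section 3.2]{RW} whether a solution can be everywhere smooth and still fail to have maximal rank. We show that it cannot, both for geodesics and for the type of boundary data used in that paper. Two continuous derivatives suffice.

\begin{theorem}\label{thm:rank}
Suppose that the solution $\Phi$ to \eqref{eq:hmae} lies in $C^2(X\times B)$. Then it has maximal rank in each of the following cases:
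\begin{enumerate}
\item $\Phi$ is a geodesic.
\item $B=\overline\D$, and there is at least one holomorphic $f:\D\to X$ such that $\Omega$ restricts to zero on the graph of $f$ and $\omega_\tau>0$ at $f(\tau)$ for all $\tau\in\D$.
\item $B=\overline\D$, $(X,\omega)=(\PP^1,\omega_{FS})$ and $\phi_\tau(z)=\phi(\tau z)$ for a K\"ahler potential $\phi$.
\end{enumerate}
\end{theorem}

Geodesics are always $C^{1,1}$ \cite{CTW}, so by Theorem \ref{thm:large} the hypothesis $C^2$ cannot be weakened to $C^{1,1}$. We do not settle the question of \cite{RW} for arbitrary boundary data.

Theorems \ref{thm:large} and \ref{thm:which} are proved in Section \ref{sec:deg}, and Theorem \ref{thm:rank} in Section \ref{sec:rank}. The two sections are independent. Section \ref{sec:disc} comments on the proofs and on what is left open.

\subsection{Comparison with other work}
The maximal rank problem for the HMAE was raised by Guan-Phong \cite{GP}, and for geodesics it is recorded in \cite[Question 2.3]{Darvas}. Hu \cite{Hu} proves maximal rank for $C^2$-small data. The closest work to ours, besides \cite{RW}, consists of two recent papers. Xiao-Yao \cite[Theorem A]{XY} construct on every compact K\"ahler manifold a geodesic whose rank drops from $n$ to $n-1$ on some non-empty open set. In Theorem \ref{thm:large} the rank drops to zero, on a set of almost full volume, over an arbitrary base. Guo-Sheng \cite{GS} construct geodesics on curves for which $\omega_\tau$ has isolated zeros, and which are smooth near those zeros. Thus Theorem \ref{thm:rank} has no local version. It shows that none of these geodesics is globally $C^2$. The first geodesics that are not $C^2$ were found, for a different reason, by Darvas-Lempert \cite{DL}.

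From \cite{RW} we take the idea of letting the boundary data touch a subsolution along arcs and then applying the maximum principle on holomorphic curves. Versions of this are also used in \cite{XY,GS}. The exact domains of Section \ref{sec:deg}, and the averaging in the proof of Theorem \ref{thm:which}, are modelled on the theory of rational convexity \cite{DS,Guedj,Nem}.

Section \ref{sec:rank} uses the Monge-Amp\`ere foliation, constructed by Bedford-Kalka \cite{BK} for $C^3$ solutions, and recently by Yang-You \cite{YY} for $C^2$ functions of two variables. The curvature inequality along its leaves is due, for smooth solutions, to Bedford-Burns \cite{BB} and Burns \cite{Burns}. It has been used to estimate volume forms by Chen-Tian \cite{CT} and Berndtsson \cite{Bern}. We need both facts for $C^2$ solutions in all dimensions, so we prove them, using discs of the kind introduced by Lempert \cite{Lempert} and Donaldson \cite{Don}.

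\section{Complete Degeneracy}\label{sec:deg}

\subsection{Notations}
We write $\D$ for the unit disc, $\T$ for its boundary, $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and psh for plurisubharmonic. The solution $\Phi$ is continuous on $X\times B$ \cite{Chen,Blocki}, and is the largest $\pi_X^*\omega$-psh function whose boundary values are at most $\phi_\tau$.

Fix disjoint closed sets $E_+,E_-\subset\partial B$, each containing an arc, and a smooth $\lambda:\partial B\to[0,1]$ equal to $1$ on $E_+$ and $0$ on $E_-$. All our boundary data will have the form
\begin{equation}\label{eq:data}
\phi_\tau=\lambda(\tau)\phi_++(1-\lambda(\tau))\phi_-
\end{equation}
for two K\"ahler potentials $\phi_\pm$. For an annulus we take $E_\pm$ to be the two boundary circles, so the solution is a geodesic.

\subsection{Statement of the Degeneracy Theorem}
Both Theorem \ref{thm:large} and Theorem \ref{thm:which} will follow from the next statement.

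\begin{theorem}\label{thm:precise}
Let $\Psi\in C^\infty(X)$ be such that $\theta:=\omega+dd^c\Psi\ge0$. Suppose that $Y\subset X$ is a Stein open set, that $L\subset Y$ is compact and $\mathcal O(Y)$-convex, and that
\begin{enumerate}
\item $\theta>0$ on $X\setminus Y$,
\item $\theta=0$ near $L$.
\end{enumerate}
Then for every compact $K\subset B^\circ$ there are $u_\pm\in C^\infty(X)$ with the following property. For all small $s>0$ the functions $\phi_\pm=\Psi+su_\pm$ are K\"ahler potentials, and the solution with boundary data \eqref{eq:data} satisfies $\Phi(x,\tau)=\Psi(x)$ near $L\times K$. In particular $\Omega=0$ there.
\end{theorem}

The proof uses Bishop's theorem on special analytic polyhedra (\cite{Bishop}, \cite[Chapter VII.C]{GR}). It says that if $L$ is a holomorphically convex compact subset of an $n$-dimensional Stein manifold $Y$, and $U$ is a neighbourhood of $L$, then there are $F=(f_1,\dots,f_n)\in\mathcal O(Y)^n$ and a union $P$ of components of $F^{-1}(\D^n)$ with $L\subset P\Subset U$. The map $F:P\to\D^n$ is then proper, and so is a finite branched covering.

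\subsection{Arcs and discs}

\begin{lemma}\label{lem:arc}
For every closed arc $\Gamma\subsetneq\T$ there is a smooth strictly subharmonic function $a\ge0$ on $\C$ that vanishes on $\Gamma$.
\end{lemma}
\begin{proof}
Let $A=\{1/2<|w|^2<2\}$. Since $\Gamma$ is polynomially convex, there is a smooth strictly subharmonic $h$ on $\C$ with $h<0$ on $\Gamma$ and $h>0$ off $A$ \cite[Theorem 2.6.11]{Hor}. Let $\chi$ be smooth and convex, zero on $(-\infty,0]$, with $\chi'>0$ on $(0,\infty)$. Let $\beta\ge0$ be a compactly supported cutoff equal to $1$ on $A$. The function $(|w|^2-1)^2$ is strictly subharmonic on $A$, so $a=\chi(h)+\epsilon\beta(|w|^2-1)^2$ works for small $\epsilon>0$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $K\subset B^\circ$ be compact. There is an $\eta\in(0,1)$ such that every $\tau_0$ in some neighbourhood of $K$ equals $p(0)$ for a continuous map $p:\overline\D\to B$, holomorphic from $\D$ to $B^\circ$, with
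$$p(\zeta)\in E_\pm\quad\text{whenever }\zeta\in\T\text{ and }|\zeta\mp1|\le\eta.$$
\end{lemma}
\begin{proof}
Fix $\tau_0\in B^\circ$. Thickening an embedded path from $E_-$ to $E_+$ through $\tau_0$, we obtain a Jordan domain containing $\tau_0$ whose boundary includes an arc of $E_+$ and an arc of $E_-$. Let $p_1$ be a conformal map of the upper half plane $\mathbb H$ onto this domain. It extends continuously to the boundary. We normalise it so that $1$ and $-1$ go to interior points of the two arcs, in some order. Using the automorphisms that fix $\pm1$, and $\zeta\mapsto-1/\zeta$ if necessary, we may also assume $\tau_0=p_1(iy)$ with $y\ge1$.

Write $y^2=1+2b^2$. The map $q(\zeta)=\sqrt{(1+b^2)\zeta^2-b^2}$ sends $\mathbb H$ into itself and is continuous up to the boundary. It fixes $\pm1$, is real near these points of the real axis, and $q(i)=iy$. Compose $p_1\circ q$ with the conformal map $\D\to\mathbb H$ that sends $0$ to $i$ and fixes $\pm1$, and with $\zeta\mapsto-\zeta$ if necessary. This gives $p$ for the point $\tau_0$. Precomposing with automorphisms of $\D$ near the identity treats all points near $\tau_0$ with a common $\eta$, and we conclude by compactness.
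\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}
Let $\eta$ be as in Lemma \ref{lem:base}.

\smallskip
\noindent\emph{Step 1: a branched covering.} By Bishop's theorem we choose $F$ and $P\supset L$ with $\theta=0$ on $P$. Replacing the $f_j$ by high powers, we may assume $|f_j|<\eta/20$ on $L$. The set $\Sigma$ of critical points of $F$ in $P$ is a countable union of manifolds of real dimension at most $2n-2$. Apply Sard's theorem to $(|f_1|^2,\dots,|f_n|^2)$ on each of them. We obtain radii $r_j\in(1/2,1)$ such that $\Sigma\cap\bigcap_j\{|f_j|=r_j\}$ is a countable union of manifolds of dimension at most $n-2$ (and is empty if $n=1$).

Now divide $f_j$ by $r_j$. Then $F:P\to\Delta$ is a finite branched covering of an open polydisc $\Delta\supset\overline\D{}^n$, and
$$F(L)\subset Q:=\{w\in\C^n:|w_j|<\eta/10\text{ for all }j\}.$$
The compact set $N:=F(\Sigma)\cap\T^n$ is a countable union of smooth images of manifolds of dimension at most $n-2$.

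\smallskip
\noindent\emph{Step 2: discs whose boundaries avoid $N$.} For $w\in\overline Q$, and $\sigma\in\T^n$ with all $|\sigma_j-1|<\eta/10$, define $g=g_{w,\sigma}:\overline\D\to\overline\D{}^n$ by
$$g_j(\zeta)=m_{w_j}(\sigma_j\zeta),\qquad m_{b}(\xi)=\frac{\xi+b}{1+\bar b\xi}.$$
Then $g(0)=w$ and $g(\T)\subset\T^n$. Since $|m_b(\xi)-\xi|\le3|b|$ for $\xi\in\T$ and $|b|\le1/10$, we have
\begin{equation}\label{eq:close}
|g_j(\zeta)-\zeta|<\eta/2\quad\text{for }\zeta\in\T.
\end{equation}
Put $m_w=(m_{w_1},\dots,m_{w_n})$. The curve $g(\T)$ meets $N$ only if $\sigma\in\T\cdot m_w^{-1}(N)$, and this set has measure zero in $\T^n$. So for each $w$ some $\sigma$ makes $g(\T)$ disjoint from $N$, and the same $\sigma$ works for nearby $w$. By compactness there is a $d>0$ such that every $w\in\overline Q$ admits a $\sigma$ with $\operatorname{dist}(g_{w,\sigma}(\T),N)\ge d$. The compact set
$$Z:=\{x\in P:F(x)\in\T^n,\ \operatorname{dist}(F(x),N)\ge d\}$$
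contains no critical point of $F$.

\smallskip
\noindent\emph{Step 3: the boundary data.} Let $\Gamma_\pm=\{w\in\T:|w\pm1|\ge\eta/2\}$, and let $a$ be given by Lemma \ref{lem:arc} for $\Gamma_+$. Let $\rho_0>0$ be smooth and strictly psh on $Y$. Let $\beta\ge0$ be smooth on $Y$, equal to $0$ on $Z$ and to $1$ near the critical set of $F$. Set
$$u_\pm=\sum_{j=1}^n a(\pm f_j)+\epsilon\beta\rho_0.$$
The sum is psh, and strictly so away from the critical set. The set $S$ where $\theta$ is not strictly positive is a compact subset of $Y$. Hence for small $\epsilon>0$ both $u_\pm$ are strictly psh near $S$. We multiply them by a non-negative cutoff that is compactly supported in $Y$ and equals $1$ near $S$, and extend by zero to $X$. Then $\theta+s\,dd^cu_\pm>0$ on $X$ for small $s>0$. Moreover $u_\pm\ge0$, and
\begin{equation}\label{eq:contact}
u_\pm(x)=0\quad\text{if }x\in Z\text{ and }F(x)\in\Gamma_\pm^n.
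\end{equation}

\smallskip
\noindent\emph{Step 4: the maximum principle.} Since $\Psi$ is a subsolution, $v:=\Phi-\Psi\ge0$. Since $\theta=0$ on $P$, the function $v$ is psh on $P\times B^\circ$. Summing over the fibres of $F$ with multiplicity, we get a function
$$\tilde v(w,\tau)=\sum_{x\in P,\ F(x)=w}v(x,\tau)$$
that is continuous on $\Delta\times B$ and psh on $\Delta\times B^\circ$.

Fix $w\in Q$ and $\tau_0$ near $K$. Take $g$ as at the end of Step 2, and $p$ as in Lemma \ref{lem:base}. Let $\zeta\in\T$ and let $x\in P$ satisfy $F(x)=g(\zeta)$, so that $x\in Z$. We claim that $v(x,p(\zeta))=0$.

If $|\zeta\mp1|\le\eta$, then $p(\zeta)\in E_\pm$, and $g(\zeta)\in\Gamma_\pm^n$ by \eqref{eq:close}. So $v(x,p(\zeta))=su_\pm(x)=0$ by \eqref{eq:contact}. For all other $\zeta$, \eqref{eq:close} gives $g(\zeta)\in(\Gamma_+\cap\Gamma_-)^n$. Then $u_+(x)=u_-(x)=0$, so the non-negative subharmonic function $v(x,\cdot)$ vanishes on $\partial B$, and hence on $B$. This proves the claim.

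Thus $\tilde v(g(\zeta),p(\zeta))$ is subharmonic on $\D$, continuous on $\overline\D$ and zero on $\T$. Evaluating at $\zeta=0$ gives $\tilde v(w,\tau_0)=0$. Hence $v(x,\tau_0)=0$ for all $x$ in the neighbourhood $P\cap F^{-1}(Q)$ of $L$. \qed

\subsection{Exact domains}

\begin{definition}
An open set $Y\subset X$ is an \emph{exact domain} if there are $b\in\mathbb R\cup\{\infty\}$ and a smooth $\rho:Y\to(-\infty,b)$ such that $\{\rho\le c\}$ is compact for all $c<b$, and $dd^c\rho$ is the restriction of a K\"ahler form $\omega+dd^c\psi_0$ on $X$.
\end{definition}

By Grauert's theorem such a $Y$ is Stein, and the sets $\{\rho\le c\}$ are $\mathcal O(Y)$-convex \cite[Section 5.2]{Hor}. Given $c<c'<c''<b$, choose a smooth convex non-decreasing $\chi$ that is constant on $(-\infty,c']$ and is the identity on $[c'',\infty)$. The function $\chi(\rho)-\rho$ extends by zero to $X$, and
\begin{equation}\label{eq:flatten}
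\Psi=\psi_0+\chi(\rho)-\rho
\end{equation}
satisfies the hypotheses of Theorem \ref{thm:precise} with $L=\{\rho\le c\}$. So \emph{complete degeneracy occurs near $L\times K$ for every compact subset $L$ of an exact domain}.

For example, let $D$ be an effective divisor whose class is $k[\omega]$ with $k>0$, and write $k^{-1}[D]=\omega+dd^c\psi$. Then $X\setminus D$ is an exact domain, with $\rho=-\psi$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
About each $x\in X$ choose coordinates and a potential $\rho_x=|z|^2+O(|z|^3)$ of $\omega$, with bounds uniform in $x$. As $r\to0$ the exact domains $Y_{x,r}=\{\rho_x<r^2\}$ are asymptotic to geodesic balls. Fix $\delta>0$ small in terms of $\epsilon$. By Vitali's covering theorem, for every small $r_0$ there are finitely many $Y_{x_k,r_k}$, with $r_k\le r_0$ and with disjoint closures, such that
$$L=\bigcup_k\{\rho_{x_k}\le(1-\delta)r_k^2\}$$
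satisfies $\int_{X\setminus L}\omega^n<\epsilon$.

Fix $\chi$ as in \eqref{eq:flatten} with $c'=1-\delta/2$ and $c''=1-\delta/4$. Put $\Psi=r_k^2\chi(\rho_{x_k}/r_k^2)-\rho_{x_k}$ on $Y_{x_k,r_k}$, and $\Psi=0$ elsewhere. Theorem \ref{thm:precise} applies with $Y=\bigcup_kY_{x_k,r_k}$. For $j=0,1,2$ we have $|\nabla^j\Psi|\le Cr_0^{2-j}$ with $C$ independent of $r_0$, so $\|\Psi\|_{C^{1,\alpha}}\le C'r_0^{1-\alpha}$. It remains to take first $r_0$, and then $s$, small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:which}]
Restricting to a fibre over $K$ shows that (1) implies (2). Conversely, let $T=\omega+dd^c\psi\ge0$ vanish near $L$, with $\psi\le0$. It suffices to find an exact domain containing $L$. Since $T\ne0$ we have $L\ne X$. On a curve we may therefore take the complement of a point outside $L$. (A point mass also shows that (2) holds for every $L\neq X$.)

Suppose $X$ is homogeneous, and let $\mathfrak g$ be its space of holomorphic vector fields. For all $x$, the holomorphic map $\xi\mapsto\exp(\xi)x$ is a submersion on a fixed small ball about $0\in\mathfrak g$. Let $k$ be a smooth radial probability density supported in this ball and positive near $0$. For a local potential $u$ of $T$ put
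$$\bar u(x)=\int_{\mathfrak g}u(\exp(\xi)x)\,k(\xi)\,d\xi.$$
This is smooth and psh. By the mean value property, $h=\bar u-u\ge0$ does not depend on the choice of $u$, and it vanishes on $L$ if the ball is small. If $h(x)=0$, then the psh function $u(\exp(\xi)x)$ is harmonic, hence pluriharmonic, near $\xi=0$, so $x\notin\operatorname{supp}T$. As $h$ is lower semicontinuous, there is an $m>0$ with $h\ge m$ on $\operatorname{supp}T$.

The function $\psi'=\psi+h$ is smooth and $\omega$-psh. For small $\epsilon>0$ the lower semicontinuous function
$$\rho=(1-\epsilon)\psi'-\psi-m/4=(1-\epsilon)h-\epsilon\psi-m/4$$
is negative on $L$ and positive on $\operatorname{supp}T$. Off $\operatorname{supp}T$ it is smooth, and $dd^c\rho$ is the K\"ahler form $\omega+(1-\epsilon)dd^c\psi'$. So $\{\rho<0\}$ is an exact domain containing $L$.
\end{proof}

\section{Solutions of Class $C^2$}\label{sec:rank}

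Throughout this section $\Phi$ is $C^2$ up to the boundary. The base is either the disc, or the strip $\mathbb S=\{0<\re\tau<1\}$ to which we lift a geodesic. In the second case $\Phi$ depends only on $x$ and $t=\re\tau$. Put
$$W=\log(\omega_\tau^n/\omega^n),$$
a continuous function with values in $[-\infty,\infty)$. We must show that $W$ is finite everywhere.

\subsection{Leaves}

\begin{definition}
A \emph{leaf} over a domain $U$ in the base is a holomorphic map $f:U\to X$ such that $W$ is finite on the graph of $f$, and $\Omega$ restricts to zero on this graph.
\end{definition}

Let $u(z,\tau)$ be a local potential of $\Omega$. Since $\Omega\ge0$, the tangent $(f',1)$ to a leaf lies in the kernel of $\Omega$. By the chain rule,
\begin{equation}\label{eq:hol}
u_{z_j}(f(\tau),\tau)\ \text{ and }\ u_\tau(f(\tau),\tau)\ \text{ are holomorphic in }\tau.
\end{equation}

\begin{lemma}\label{lem:leaf}
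Every interior point $(x,\tau_0)$ with $W>-\infty$ lies on a leaf over a disc about $\tau_0$, whose radius is locally bounded below. Two leaves through the same point agree near it.
\end{lemma}
\begin{proof}
At the given point $\Omega$ has rank $n$, and its kernel is transverse to the fibre. We make an affine change of $z$ that depends affinely on $\tau$, translate $\tau$, and subtract a pluriharmonic polynomial, to arrange that $u=|z|^2+o(|z|^2+|\tau|^2)$. After a dilation,
\begin{equation}\label{eq:normal}
u=|z|^2+e(z,\tau),\qquad\|e\|_{C^2}\le\epsilon\quad\text{on }\{|z|\le1\}\times\overline\D.
\end{equation}
Here $\epsilon$ is a small constant depending only on $n$, and the dilation factor can be chosen locally uniformly. In particular $u$ is strictly convex in $z$. Below, $C$ depends only on $n$.

Let $\|\cdot\|$ be the normalised $L^2(\T)$ norm, and let $\Pi$ be the projection onto the strictly negative Fourier modes. For $x\in\C^n$ with $|x|\le\epsilon$, consider the functions $f$ in the Hardy space $H^2(\D,\C^n)$ with $f(0)=x$ and $\|f'\|\le1/4$. They form a closed set for $\|\cdot\|$. They are continuous on $\overline\D$, with $\sup|f-x|\le2\|f'\|$. The map
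$$\mathcal Tf=x-\overline{\Pi\,[e_z(f(\tau),\tau)]}$$
satisfies $\|(\mathcal Tf)'\|\le C\epsilon$ and $\|\mathcal Tf-\mathcal Tg\|\le C\epsilon\|f-g\|$. So it has a fixed point $f_x$ in this set, and
\begin{equation}\label{eq:lip}
\sup|f_x|\le C\epsilon,\qquad\|f_x-f_0\|\le2|x|.
\end{equation}

Write $f=f_x$. The fixed point equation says that $u_z(f(\tau),\tau)=\bar f+e_z$ has no negative Fourier modes on $\T$. So it extends to a holomorphic $q$ on $\D$, continuous on $\overline\D$. Let $h$ be the harmonic extension of $u(f(\tau),\tau)|_\T$, and consider the pluriharmonic function
$$\ell(z,\tau)=h(\tau)+2\re\big(q(\tau)\cdot(z-f(\tau))\big).$$
By convexity $\ell\le u$ where $|\tau|=1$. Also $\ell\le C\epsilon<u$ where $|z|=1$. Since $(dd^cu)^{n+1}=0$, the comparison principle gives $\ell\le u$ everywhere. In particular $h(\tau)\le u(f(\tau),\tau)$, and the reverse inequality holds by subharmonicity. Thus $u$ is harmonic along the graph, and $f_x$ is a leaf. The leaf $f_0$ passes through the given point.

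If $f$ and $g$ are leaves through this point, then near $\tau=0$
$$u\Big(\frac{f+g}2,\tau\Big)-\frac{u(f,\tau)+u(g,\tau)}2$$
is subharmonic and non-positive, and it vanishes at $0$. So it vanishes identically, and $f=g$ by strict convexity.
\end{proof}

\subsection{The volume form along a leaf}

\begin{lemma}\label{lem:curv}
Let $f$ be a leaf, and in local coordinates put $w(\tau)=\log\det(u_{z_j\bar z_k})(f(\tau),\tau)$. Then $w$ is smooth, and $\kappa:=w_{\tau\bar\tau}$ does not depend on the coordinates on $X$. It satisfies $\kappa\ge0$, and
$$(\log\kappa)_{\tau\bar\tau}\ge\frac2n\,\kappa\quad\text{wherever }\kappa>0.$$
\end{lemma}
\begin{proof}
A change of coordinates adds a harmonic function to $w$. So it suffices to work at $\tau=0$ in the normalisation \eqref{eq:normal}, where $f=f_0$.

Let $x$ run through a real basis of $\C^n$. By \eqref{eq:lip} and Montel's theorem, along a sequence $s\to0$ the quotients $(f_{sx}-f_0)/s$ converge locally uniformly to holomorphic maps $\xi_x$ with $\xi_x(0)=x$. Extending real-linearly in $x$, we may write near $\tau=0$
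$$\xi_x=a(\tau)\big(x+\mu(\tau)\bar x\big),$$
with $a,\mu$ holomorphic matrices, $a(0)=I$ and $\mu(0)=0$. Taking the same difference quotients in \eqref{eq:hol} shows that the vector $\eta_x$ with components
$$(\eta_x)_j=\sum_k\big(u_{z_jz_k}(\xi_x)_k+u_{z_j\bar z_k}\overline{(\xi_x)_k}\big)$$
is holomorphic too. Let $A(\tau)$ be the Hermitian matrix with $A_{kj}=u_{z_j\bar z_k}(f(\tau),\tau)$, so $A(0)=I$. The function
$$\eta_x\cdot\xi_y-\eta_y\cdot\xi_x=\xi_x^*A\xi_y-\xi_y^*A\xi_x$$
is holomorphic and purely imaginary. So it is the constant $x^*y-y^*x$.

Put $M=a^*Aa$. Comparing the terms in $(\bar x,\bar y)$, and those in $(\bar x,y)$, gives
$$M\mu=\mu^TM^T,\qquad M-\mu^TM^T\bar\mu=I.$$
Hence $M^{-1}=I-\mu\bar\mu$, and $(M^T)^{-1}=I-\bar\mu\mu$ because $M$ is Hermitian. The first identity now reads $M^{-1}\mu^T=\mu(I-\bar\mu\mu)=M^{-1}\mu$, so $\mu$ is symmetric. Therefore
$$w=-\log|\det a|^2-\log\det(I-\mu\mu^*),$$
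which is real analytic. Write $\mu_1=\mu'(0)$, and $|\cdot|$ for the Hilbert-Schmidt norm. Expanding the last logarithm gives
$$\kappa=|\mu'(\tau)|^2+2|\tau|^2\tr\big((\mu_1\mu_1^*)^2\big)+O(|\tau|^3).$$
So $\kappa(0)=|\mu_1|^2\ge0$. If this is positive then, as $\log|\mu'|^2$ is subharmonic,
$$(\log\kappa)_{\tau\bar\tau}(0)\ge\frac{2\tr((\mu_1\mu_1^*)^2)}{|\mu_1|^2}\ge\frac2n|\mu_1|^2.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:bound}
There is a constant $C_0$, depending on $\Phi$ but not on the leaf, such that $W\ge-C_0$
\begin{enumerate}
\item in the case of the disc, along every leaf over $\D$;
\item in the case of the strip, along every leaf over $\mathbb S$ on which $W$ is bounded below.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lambda$ be $(1-|\tau|^2)^{-2}$ on $\D$, or $\pi^2/(4\sin^2\pi t)$ on $\mathbb S$. This is the Poincar\'e metric, with $(\log\Lambda)_{\tau\bar\tau}=2\Lambda$. By Lemma \ref{lem:curv} and the Ahlfors-Schwarz lemma,
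$$\kappa\le n\Lambda=\tfrac n2(\log\Lambda)_{\tau\bar\tau}.$$
Choose $C$ with $\operatorname{Ric}(\omega):=-dd^c\log\det(\omega_{j\bar k})\le C\omega$. Along the graph of a leaf $f$ we have $dd^cW=dd^cw+f^*\operatorname{Ric}(\omega)$ and $dd^c\Phi=-f^*\omega$. Consequently
$$W+C\Phi-\tfrac n2\log\Lambda$$
is superharmonic along the leaf.

The boundary data are K\"ahler and $\Phi$ is $C^2$ up to the boundary. So there is a $\delta>0$ such that $W$ is bounded below on all fibres within distance $\delta$ of the boundary. The result follows from the minimum principle on $\{|\tau|\le1-\delta\}$, or from its version for bounded functions on the strip $\{\delta\le t\le1-\delta\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}

\begin{proof}[Proof of (1)]
Let $H=\partial\Phi/\partial t$, a continuous function on $X\times[0,1]$ that is non-decreasing in $t$. If $u$ is $\Phi$ plus a local potential of $\omega$, then $H=2u_\tau$. So by \eqref{eq:hol} the real function $H$ is holomorphic, hence constant, along each leaf.

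Suppose that the compact set $\mathcal D=\{W=-\infty\}\subset X\times(0,1)$ is non-empty, and let $c=\min_{\mathcal D}H$. For $c'<c$ the level set $\{H=c'\}$ is compact and disjoint from $\mathcal D$, so $W$ is bounded on it. A leaf through an interior point of this level set stays in it. By Lemma \ref{lem:leaf} the leaf can therefore be continued along every path in $\mathbb S$, and by the monodromy theorem it is a leaf over $\mathbb S$. Proposition \ref{prop:bound} gives $W\ge-C_0$ on $\{H<c\}\cap\{0<t<1\}$, with $C_0$ independent of $c'$. By continuity,
\begin{equation}\label{eq:closure}
\overline{\{H<c\}}\cap\mathcal D=\emptyset.
\end{equation}

Now take $(x,t_2)\in\mathcal D$ with $H(x,t_2)=c$, and let $t_1$ be the least $t$ with $H(x,t)=c$. Either $t_1=0$, or $(x,t_1)$ lies in the closure of $\{H<c\}$. In both cases $(x,t_1)\notin\mathcal D$, by the boundary condition or by \eqref{eq:closure}. So $t_1<t_2$, and we may assume that $t_2$ is the first time after $t_1$ with $(x,t_2)\in\mathcal D$.

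On $(t_1,t_2)$ we have $H(x,\cdot)=c$, so $\Phi_{tt}(x,\cdot)=0$. Hence the constant map $x$ is a leaf over $\{t_1<\re\tau<t_2\}$. By Lemma \ref{lem:curv}, $W(x,\cdot)$ is convex on $(t_1,t_2)$, and so is bounded below there. This contradicts $W(x,t_2)=-\infty$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $G$ be the set of $x\in X$ for which there is a leaf $f_x$ over $\D$ with $f_x(0)=x$. It is non-empty by hypothesis. By Proposition \ref{prop:bound} all these leaves lie in $\{W\ge-C_0\}$. On the compact set $\mathcal K=\{W\ge-C_0-1\}$ the kernel of $\Omega$ is continuous and transverse to the fibres, so leaves lying in $\mathcal K$ are uniformly Lipschitz. By Arzel\`a-Ascoli and uniqueness, $G$ is closed and $f_x$ depends continuously on $x\in G$.

To see that $G$ is open, let $x_j\to x\in G$. Let $r_j\le1$ be the largest radius such that there is a leaf over $\{|\tau|<r_j\}$ that passes through $(x_j,0)$ and lies in $\mathcal K$. By Lemma \ref{lem:leaf}, $r_j$ is bounded away from zero for large $j$, and if $r_j<1$ then the closure of this leaf meets $\{W=-C_0-1\}$. If that happened for infinitely many $j$, then passing to the limit we would find that the closure of the graph of $f_x$ meets $\{W=-C_0-1\}$, which is false. So $x_j\in G$ for large $j$.

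Thus $G=X$. For each $\tau\in\D$ the map $x\mapsto f_x(\tau)$ is continuous and injective, hence surjective by invariance of domain. So $W\ge-C_0$ everywhere.
\end{proof}

\begin{proof}[Proof of (3)]
By (2) it is enough to show that the constant map $z=0$ is a leaf. We use an explicit lower bound for the envelopes studied in \cite{RWDiscs}. Put $\rho=\phi+\log(1+|z|^2)$ and $U=\Phi+\log(1+|z|^2)$. Fix $\epsilon>0$ such that $\rho':=\rho-\epsilon|z|^2$ is subharmonic near $0$. For small $s>0$ define
$$\rho_s(z)=\begin{cases}\rho'(z)+s\log(\epsilon|z|^2/s)+s&\text{if }\epsilon|z|^2\le s,\\ \rho(z)&\text{otherwise.}\end{cases}$$
Then $\rho_s\le\rho$. The two formulae agree to first order on the circle $\epsilon|z|^2=s$, so $\rho_s$ is subharmonic.

The function $\rho_s(\tau z)-s\log|\tau|^2$ extends across $\tau=0$ to a psh function on $\C\times\D$, and it is at most $\log(1+|z|^2)+O(1)$. After subtracting $\log(1+|z|^2)$ it is therefore a subsolution for the data $\phi(\tau z)$. So it is at most $U$. For small $z\ne0$ we may take $s=\epsilon|z|^2$, which gives
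$$U(z,\tau)\ge\rho'(\tau z)+\epsilon|z|^2.$$
On the other hand $U(0,\tau)\le\rho(0)$ by the maximum principle, so equality holds at $z=0$. Hence $U(0,\cdot)$ is constant and $U_{z\bar z}(0,\tau)\ge\epsilon$, as required.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The two mechanisms}
Theorem \ref{thm:precise} is easiest to picture for a geodesic on a curve. A non-negative strictly subharmonic function cannot vanish on a whole circle, but it can vanish on a circle with a small gap. We put the gap on one side at $t=0$ and on the other side at $t=1$. Many conformal maps from the strip onto the disc then send each edge of the strip into the corresponding arc. The solution must agree with $\Psi$ along their graphs, and as the gaps shrink these graphs fill up the product of the disc and the strip. Bishop's theorem transfers products of this picture to any Stein open set.

In Theorem \ref{thm:rank} the estimate of Proposition \ref{prop:bound} applies only to leaves that are graphs over the whole base. Leaves can branch, and this is how rank is lost in \cite{GS}. For a geodesic, the conserved quantity $H$ keeps the leaves below the level $\min_{\mathcal D}H$ away from $\mathcal D$, which makes them graphs. For general boundary data we know of no such quantity.

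\subsection{Extensions and Questions}
The following part of the question in \cite{RW} remains open.

\begin{question}
Does every solution to \eqref{eq:hmae} of class $C^2$, or $C^\infty$, have maximal rank, whatever the base and the K\"ahler boundary data?
\end{question}

By Theorem \ref{thm:rank}(2), a counterexample over the disc could not have a single leaf defined on all of $\D$. On the side of degeneracy, homogeneity was used only to pass from a current to an exact domain, so it is natural to ask:

\begin{question}
Does Theorem \ref{thm:which} hold on every compact K\"ahler manifold?
\end{question}

\end{document}
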